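\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{firstdef}{Definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\kr}{{k_{\mathsf{row}}}}
\newcommand{\kc}{{k_{\mathsf{col}}}}

\title[Diagonal forms for subset intersection relations]{A short proof of the diagonal form for subset intersection relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge 3k-1$, Ducey, Engelthaler, Gathje, Jones, Pfaff and Plute expressed the Smith group of any integer matrix in the Bose--Mesner algebra of the Johnson scheme $J(n,k)$ through the Smith groups of $k+1$ small matrices, taken with multiplicities $\binom ns-2\binom n{s-1}+\binom n{s-2}$. They did the same for rectangular subset intersection matrices. We give a short, self-contained proof. Once the negative term of the multiplicity is moved to the other side of the isomorphism, the result follows by induction on $n$, from Pascal's rule and two telescoping sums. The same argument determines the Smith group for all $n\ge 2k$.
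\end{abstract}

\maketitle

\section{Introduction}

The {\bf Smith group} $S(M)$ of an integer matrix $M$ with $c$ columns is the quotient of $\Z^c$ by the subgroup that the rows of $M$ generate. Matrices $M$ and $EMF$, where $E$ and $F$ are invertible over $\Z$, are called {\bf integrally equivalent}, and $EMF$ is a {\bf diagonal form} of $M$ if it vanishes off the main diagonal. We use two standard consequences of the Smith normal form and the structure theorem for abelian groups. First, matrices of the same dimensions are integrally equivalent exactly when their Smith groups are isomorphic. Second, finitely generated abelian groups can be cancelled: $G\oplus H\cong G'\oplus H$ implies $G\cong G'$.

Wilson \cite{wilson} found a diagonal form for the inclusion matrix between the subsets of two given sizes, and Bier \cite{bier} reproved it using bases that go back to Frankl \cite{frankl}. Inclusion is the case $\ell=\kr$ of the following relation.

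\begin{firstdef}
Let $0\le\ell\le\kr\le\kc\le n$. The {\bf subset intersection matrix} $\A=\A_{n,\kr,\kc,\ell}$ has a row for each $\kr$-subset and a column for each $\kc$-subset of $\{1,\dots,n\}$. An entry is $1$ if the two subsets share exactly $\ell$ points, and is $0$ otherwise.
\end{firstdef}

For $\kr=\kc=k$ these are the association matrices of the Johnson scheme, whose Smith groups were asked for by Sin \cite[Problem 3.7]{sin}. Their integer span contains the identity $\I=\A_{n,k,k,k}$, and hence the {\bf generalized Laplacians} $\L=\A-\lambda\I$ for $\lambda\in\Z$.

Let $B$ be any integer combination of the $\A_{n,\kr,\kc,\ell}$ for $0\le\ell\le\kr$. The main theorem of Ducey, Engelthaler, Gathje, Jones, Pfaff and Plute \cite{source} states that, for $n\ge3\kc-1$,
\begin{equation}\label{e:goal}
S(B)\cong\bigoplus_{s=0}^{\kc}S(\M_s)^{m_s},
\qquad m_s=\binom ns-2\binom n{s-1}+\binom n{s-2}.
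\end{equation}
Here the $\M_s$ are explicit matrices with at most $\kc+1$ rows and columns, recalled in Definition~\ref{d:M}, and $\binom ab=0$ unless $0\le b\le a$. Their proof, the only one we know of, starts from Bier's theorem on standard subsets. It continues with an induction on stacked inclusion matrices of standard subsets, a bound on the index of their row lattices, and a recursive construction of unimodular matrices that diagonalize all the inclusion matrices at once. Bier's bases also underlie related work on the hypercube \cite{csx} and, recently, on Kneser graphs \cite{batal}.

The proof given here needs none of these ingredients. Rather than decompose $B$, we show that there is an integral equivalence of block diagonal matrices
\begin{equation}\label{e:stable}
B\ \oplus\ \bigoplus_{s=0}^{\kc}\M_s^{\oplus 2\binom n{s-1}}
\quad\sim\quad
\bigoplus_{s=0}^{\kc}\M_s^{\oplus\left(\binom ns+\binom n{s-2}\right)},
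\end{equation}
and cancel only at the end. The multiplicities in \eqref{e:stable} are never negative and obey Pascal's rule, so an induction can start from $n=0$. We obtain \eqref{e:stable} for all $n\ge2\kc$, and thus also cover the range $2\kc\le n<3\kc-1$, where some $m_s$ may be negative.

The argument has three steps, with one lemma in each. In Section~\ref{s:first} we realize $B$ and the $\M_s$ as matrices of one operator acting on different graded groups, which we call ladders. Section~\ref{s:second} describes how these ladders change when $n$ increases by one. In Section~\ref{s:third} we extend isomorphisms of ladders past the middle level and deduce the main result, Theorem~\ref{t:main}. Section~\ref{s:examples} gives two illustrations.

\section{First step: $B$ and the $\M_s$ are matrices of the same operator}\label{s:first}

We work with the familiar $\mathfrak{sl}_2$ relation between the up and down operators on subsets; see, for example, \cite{proctor}. Operators act on the left, so the columns of a matrix are indexed by a basis of the domain.

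\begin{definition}
An {\bf $n$-ladder} $X$ is a sequence of finitely generated free abelian groups $X_k$, called {\bf levels} and equal to zero for $k<0$, with homomorphisms $U\colon X_k\to X_{k+1}$ and $D\colon X_k\to X_{k-1}$ such that
\begin{equation}\label{e:rel}
DU-UD=n-2k\quad\text{on }X_k.
\end{equation}
An {\bf isomorphism through level $k$} between $n$-ladders $X$ and $Y$ consists of group isomorphisms $X_j\to Y_j$, for $j\le k$, that commute with the maps $U$ and $D$ between these levels.
\end{definition}

On $X\otimes\Q$ put $U^{(r)}=U^r/r!$ and $D^{(r)}=D^r/r!$, both read as $0$ for $r<0$. Applying \eqref{e:rel} $r$ times and summing an arithmetic progression gives the standard formulas
\begin{align}
DU^{(r)}w&=U^{(r)}Dw+(n-2j-r+1)\,U^{(r-1)}w,\label{e:DU}\\
D^{(r)}Uw&=UD^{(r)}w+(n-2j+r-1)\,D^{(r-1)}w\label{e:UD}
\end{align}
for $w\in X_j$. We need only two kinds of ladder.

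\begin{definition}
The {\bf Boolean ladder} $V(n)$ has the $k$-subsets of $\{1,\dots,n\}$ as a basis of level $k$. The map $U$ (respectively, $D$) sends a subset to the sum of the subsets obtained by adding (respectively, removing) one point.

For $s\ge0$, the {\bf triangular ladder} $T_s(n)$ has the symbols $v_{j,k}$, for $s\le j\le k$, as a basis of level $k$. Reading $v_{j,k}$ as $0$ outside this range, we set
\[
Uv_{j,k}=(k-j+1)\,v_{j,k+1},\qquad
Dv_{j,k}=(j-s)\,v_{j-1,k-1}+(n-j-k+1)\,v_{j,k-1}.
\]
\end{definition}

Both satisfy \eqref{e:rel}. When $DU-UD$ is applied to a $k$-subset, the terms that exchange two different points cancel, leaving $(n-k)-k$ times the subset. When it is applied to $v_{j,k}$, the terms in $v_{j-1,k}$ cancel, and the coefficient of $v_{j,k}$ is
\[ (k-j+1)(n-j-k)-(k-j)(n-j-k+1)=n-2k. \]
In $V(n)$, the operators $U^{(r)}$ and $D^{(r)}$ add and remove $r$ points in all possible ways. In $T_s(n)$ we have $U^{(r)}v_{j,k}=\binom{k-j+r}{r}v_{j,k+r}$, and the elements $w_j=v_{j,j}$ satisfy
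\begin{equation}\label{e:chain}
v_{j,k}=U^{(k-j)}w_j,\qquad Dw_j=(j-s)\,w_{j-1}.
\end{equation}

Next we recall the small matrices of \cite{source}.

\begin{definition}\label{d:M}
Suppose that $0\le\kr\le\kc$ and $\kr+\kc\le n$, and let $B=\sum_{\ell=0}^{\kr}b_\ell\,\A_{n,\kr,\kc,\ell}$ with $b_\ell\in\Z$. Put
\[
c_a(j;\ell)=\binom{\kr-a}{\ell-a}\binom{n-\kr-j+a}{\kc-\ell-j+a},
\qquad
f_i(j;\ell)=\sum_{a=0}^i(-1)^{i-a}\binom ia c_a(j;\ell).
\]
The matrix $\M_s$ has rows indexed by $s\le i\le\kr$, columns indexed by $s\le j\le\kc$, and entries
\[ \M_s(i,j)=\binom{j-s}{i-s}\sum_{\ell=0}^{\kr}b_\ell\,f_i(j;\ell). \]
If $\kr<s\le\kc$, then $\M_s$ has no rows and $S(\M_s)=\Z^{\kc-s+1}$.
\end{definition}

In the next lemma, the expression for $B$ through inclusion matrices is classical (see \cite{ggm}). The count of subsets and its inversion are taken from \cite[Section 2]{source}.

\begin{lemma}\label{l:operator}
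In the setting of Definition~\ref{d:M}, the operator
\[
\Phi=\sum_{\ell=0}^{\kr}b_\ell\sum_{t=\ell}^{\kr}(-1)^{t-\ell}\binom t\ell\,U^{(\kr-t)}D^{(\kc-t)}
\]
from level $\kc$ to level $\kr$ has matrix $B$ on $V(n)$ and matrix $\M_s$ on $T_s(n)$.
\end{lemma}

\begin{proof}
By linearity we may take $B=\A_{n,\kr,\kc,\ell}$. On $V(n)$, the entry of $\Phi$ for two subsets sharing $a$ points is $\sum_t(-1)^{t-\ell}\binom t\ell\binom at=\delta_{a,\ell}$. This proves the first claim.

Fix $0\le j\le\kc$, and let $w$ lie in level $j$ of an $n$-ladder. Using \eqref{e:rel} to move every $D$ to the right of every $U$, and dropping terms that pass below level $0$, we get
\begin{equation}\label{e:normal}
\Phi\,U^{(\kc-j)}w=\sum_{i=0}^{\min(j,\kr)}g_i\,U^{(\kr-i)}D^{(j-i)}w
\end{equation}
with $g_i\in\Q$. The scalars in \eqref{e:rel} depend only on $n$ and the level, so the same $g_i$ serve for every $n$-ladder and every such $w$.

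To find them, let $w$ be a $j$-subset $J$ in $V(n)$, and compare the coefficients of a $\kr$-subset $A$ with $|A\cap J|=a$. The left side counts the $\kc$-subsets that contain $J$ and meet $A$ in $\ell$ points. Each is formed by adding to $J$ some $\ell-a$ points of $A\setminus J$ and $\kc-\ell-j+a$ points outside $A\cup J$. Hence
\[ c_a(j;\ell)=\sum_i\binom ai g_i. \]
Every $a$ from $0$ to $\min(j,\kr)$ occurs, because $\kr+j\le n$. Binomial inversion gives $g_i=f_i(j;\ell)$.

Now let $w=w_j$ in $T_s(n)$. By \eqref{e:chain} we have $D^{(j-i)}w_j=\binom{j-s}{i-s}w_i$, so \eqref{e:normal} becomes
$\Phi\,v_{j,\kc}=\sum_{i=s}^{\kr}\binom{j-s}{i-s}f_i(j;\ell)\,v_{i,\kr}$.
\end{proof}

\section{Second step: Adding a point splits a triangular ladder in two}\label{s:second}

\subsection{Some context}

Sorting subsets by whether they contain the last point is the usual way to induct on inclusion matrices, as in \cite{wilson} and \cite[Section 3]{source}. Here we perform this operation on an arbitrary ladder, where it amounts to tensoring with the two-dimensional representation of $\mathfrak{sl}_2$. In particular we can perform it on the ladders that carry the small matrices. Our plan of comparing two ladders with equal ranks was suggested by the fact that tilting modules are determined by their characters \cite{donkin}, but nothing from that theory is used.

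\subsection{Pascal's rule for ladders}

\begin{definition}
For an $n$-ladder $X$, let $X^+_k=X_k\oplus X_{k-1}y$, where $y$ is a symbol for the new point, and set
\[
U_+(a+by)=Ua+(a+Ub)y,\qquad D_+(a+by)=(Da+b)+(Db)y.
\]
\end{definition}

The commutator $D_+U_+-U_+D_+$ sends $a+by\in X^+_k$ to
\[ (DU-UD+1)a+\bigl((DU-UD-1)b\bigr)y=(n+1-2k)(a+by), \]
so $X^+$ is an $(n+1)$-ladder. The construction respects direct sums. An isomorphism $\varphi\colon X\to Y$ through level $k$ induces the isomorphism $a+by\mapsto\varphi a+(\varphi b)y$ from $X^+$ to $Y^+$ through level $k$.

\begin{lemma}\label{l:pascal}
We have $V(n)^+\cong V(n+1)$ and $T_s(n)^+\cong T_s(n+1)\oplus T_{s+1}(n+1)$.
\end{lemma}

\begin{proof}
For the first claim, identify $Ay$ with $A\cup\{n+1\}$.

In $T_s(n)^+$, consider the elements $w_j$ for $j\ge s$ and $w'_j=w_{j-1}y-w_j$ for $j\ge s+1$, and put $w'_s=0$. Directly from the definition,
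\[ D_+w_j=(j-s)\,w_{j-1},\qquad D_+w'_j=(j-s-1)\,w'_{j-1}. \]
By \eqref{e:DU} with $n+1$ in place of $n$, the maps $U_+$ and $D_+$ therefore act on the two families
\begin{align*}
U_+^{(k-j)}w_j&=v_{j,k}+v_{j,k-1}\,y &&(s\le j\le k),\\
U_+^{(k-j)}w'_j&=v_{j-1,k-1}\,y-U_+^{(k-j)}w_j &&(s+1\le j\le k)
\end{align*}
by the formulas that define $T_s(n+1)$ and $T_{s+1}(n+1)$, respectively. Together the families form a $\Z$-basis of level $k$. Indeed, adding the first to the second yields the basis of $T_s(n)_{k-1}\,y$, and modulo this subgroup the first family is the basis of $T_s(n)_k$.
\end{proof}

\section{Third step: Isomorphisms extend past the middle level}\label{s:third}

To keep an isomorphism through level $\lfloor n/2\rfloor$ as $n$ grows, we must gain one level whenever $n$ is odd. The operator $\pi$ that achieves this is the extremal projector of $\mathfrak{sl}_2$ \cite{lowdin,ast} in weight $-1$, where its denominators are exactly those of the divided powers. We verify the properties we need.

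\begin{lemma}\label{l:middle}
Let $n=2k-1\ge1$, and let $X$ and $Y$ be finite direct sums of ladders of the forms $V(n)$ and $T_s(n)$. If $X_k$ and $Y_k$ have the same rank, then every isomorphism $\varphi\colon X\to Y$ through level $k-1$ extends through level $k$.
\end{lemma}

\begin{proof}
For $1\le r\le k$, we have already seen that $U^{(r)}X_{k-r}\subseteq X_k$. Also $D^{(r)}X_k\subseteq X_{k-r}$, because $D^{(r)}$ is the operator of Lemma~\ref{l:operator} for $B=\A_{n,k-r,k,k-r}$ and so has an integer matrix. (That lemma applies since $(k-r)+k\le n$.) Thus we may define two subgroups and an endomorphism of $X_k$ by
\[
K_X=\{x\in X_k: Dx=0\},\qquad
R_X=\sum_{r\ge1}U^{(r)}X_{k-r},\qquad
\pi=\sum_{r\ge0}(-1)^rU^{(r)}D^{(r)}.
\]
Since $n=2k-1$, the coefficient in \eqref{e:DU} equals $r$ when $j=k-r$, and the coefficient in \eqref{e:UD} equals $r$ when $j=k-1$. Hence the following finite sums telescope:
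\begin{align*}
D\pi&=\sum_{r\ge0}(-1)^r\bigl((r+1)\,U^{(r)}D^{(r+1)}+r\,U^{(r-1)}D^{(r)}\bigr)=0&&\text{on }X_k,\\
\pi U&=\sum_{r\ge0}(-1)^r\bigl((r+1)\,U^{(r+1)}D^{(r)}+r\,U^{(r)}D^{(r-1)}\bigr)=0&&\text{on }X_{k-1}.
\end{align*}
So $\pi$ maps $X_k$ into $K_X$ and kills $R_X$. By its definition, $\pi$ fixes $K_X$ pointwise and $x-\pi x\in R_X$ for all $x\in X_k$. Therefore
\[ X_k=K_X\oplus R_X,\qquad\text{and likewise}\qquad Y_k=K_Y\oplus R_Y. \]

In particular, $D$ is injective on $R_X$ and on $R_Y$. The image $DR_X$ is generated by the elements
\[ DU^{(r)}w=U^{(r)}Dw+r\,U^{(r-1)}w\qquad(r\ge1,\ w\in X_{k-r}). \]
The right side involves only levels below $k$, so $\varphi(DR_X)=DR_Y$. There is thus a unique isomorphism $\varphi\colon R_X\to R_Y$ with $D\varphi=\varphi D$. The free groups $K_X$ and $K_Y$ now have the same rank, and we let $\varphi$ be any isomorphism between them. Then $D\varphi=\varphi D$ on all of $X_k$.

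Finally, let $w\in X_{k-1}$. Both $\varphi Uw$ and $U\varphi w$ lie in $R_Y$, and they are equal because
\[ D\varphi Uw=\varphi DUw=\varphi(UD+1)w=(UD+1)\varphi w=DU\varphi w.\qedhere \]
\end{proof}

\begin{proposition}\label{p:stable}
For every $n\ge0$, the ladders
\[
X(n)=V(n)\oplus\bigoplus_{s\ge0}T_s(n)^{2\binom n{s-1}},
\qquad
Y(n)=\bigoplus_{s\ge0}T_s(n)^{\binom ns+\binom n{s-2}}
\]
have equal ranks at every level and are isomorphic through level $\lfloor n/2\rfloor$.
\end{proposition}

\begin{proof}
We have $X(0)=V(0)\oplus T_1(0)^2$ and $Y(0)=T_0(0)\oplus T_2(0)$. Both are $\Z$ at level $0$, and at level $k\ge1$ their ranks are $2k$ and $(k+1)+(k-1)$.

Assume the statement for $n$. Then $X(n)$ and $Y(n)$ are isomorphic through level $\lfloor(n+1)/2\rfloor$: this is the hypothesis if $n$ is even, and follows from Lemma~\ref{l:middle} if $n$ is odd. Hence $X(n)^+$ and $Y(n)^+$ are isomorphic through that level, and they too have equal ranks at every level. By Lemma~\ref{l:pascal} and Pascal's rule, $X(n)^+\cong X(n+1)$ and $Y(n)^+\cong Y(n+1)$.
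\end{proof}

Write $\Delta(\M_s)$ for the multiset of diagonal entries of any one diagonal form of $\M_s$, and let $m_s$ be as in \eqref{e:goal}.

\begin{theorem}\label{t:main}
Let $0\le\kr\le\kc\le n/2$, and let $B$ and $\M_s$ be as in Definition~\ref{d:M}. Then
\begin{equation}\label{e:signed}
S(B)\ \oplus\bigoplus_{\substack{0\le s\le\kc\\ m_s<0}}S(\M_s)^{-m_s}
\ \cong\bigoplus_{\substack{0\le s\le\kc\\ m_s\ge0}}S(\M_s)^{m_s}.
\end{equation}
Suppose also that $\binom{n-2\kc+2}{2}\ge\kc$. Then $S(B)\cong\bigoplus_{s=0}^{\kc}S(\M_s)^{m_s}$, and $B$ has a diagonal form whose entries are
\[ \bigcup_{s=0}^{\kr}\Delta(\M_s)^{m_s}, \]
where exponents denote repetition. Both conditions on $n$ hold whenever $n\ge3\kc-1$.
\end{theorem}

\begin{proof}
The operator $\Phi$ involves only levels at most $\kc\le\lfloor n/2\rfloor$, so it commutes with the isomorphism of Proposition~\ref{p:stable}. Its matrices on $X(n)$ and $Y(n)$ are therefore integrally equivalent. By Lemma~\ref{l:operator}, this is \eqref{e:stable}. Taking Smith groups and cancelling common summands gives \eqref{e:signed}.

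Putting the three terms of $m_s$ over a common denominator, we find
\[
m_s=\frac{\binom{n+2}{s}}{\binom{n+2}{2}}\left(\binom{n-2s+2}{2}-s\right)\qquad(0\le s\le n/2).
\]
The last factor decreases with $s$, so the second condition makes $m_s\ge0$ for all $s\le\kc$. Then $B$ and $\bigoplus_s\M_s^{\oplus m_s}$ have the same dimensions by \eqref{e:stable} and isomorphic Smith groups by \eqref{e:signed}, so they are integrally equivalent. No $\M_s$ has more rows than columns. Hence diagonalizing each block and permuting columns produces the stated diagonal form.

Lastly, $n\ge3\kc-1$ implies $n\ge2\kc$ (trivially so if $\kc=0$), and it gives $\binom{n-2\kc+2}{2}\ge\binom{\kc+1}{2}\ge\kc$.
\end{proof}

\begin{remark}
For $B=\I$ the operator $\Phi$ is the identity, and so is each $\M_s$. The small matrices of $\L=\A-\lambda\I$ therefore have entries $-\lambda\delta_{i,j}+\binom{j-s}{i-s}f_i(j;\ell)$, and the case $B=\L$ of Theorem~\ref{t:main} gives \cite[Theorem 4.4]{source}. The rectangular case gives \cite[Corollary 4.7]{source}, and the general square case gives \cite[Theorem 5.1]{source}. The proof in \cite{source} also constructs a change of basis for $B$ itself, whereas ours constructs one only for the enlarged matrices in \eqref{e:stable}.
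\end{remark}

\begin{remark}
By cancellation, \eqref{e:signed} determines $S(B)$ even when some $m_s$ are negative. Moreover, any parameters can be brought into the range $\kr\le\kc\le n/2$ by complementing the row subsets or the column subsets and transposing if necessary. These operations preserve invariant factors, so the theorem covers all subset intersection matrices.
\end{remark}

\section{Some examples and applications}\label{s:examples}

Both examples use small matrices already computed in \cite[Section 5]{source}, now allowing values of $n$ below $3k-1$.

\subsection{Kneser graphs}

Take $B=\A_{n,k,k,0}$ with $n\ge2k$. Then
\[ \M_s(i,j)=(-1)^i\binom{j-s}{i-s}\binom{n-k-j}{k-j}, \]
so $\M_s$ is a unimodular triangular matrix times a diagonal matrix. By \eqref{e:signed}, $S(B)$ is the direct sum of the cyclic groups of orders $\binom{n-k-j}{k-j}$, for $0\le j\le k$, with multiplicities $m_0+\dots+m_j=\binom nj-\binom n{j-1}$. This matches Wilson's diagonal form \cite{wilson}, including the cases in which some $m_s$ are negative.

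\subsection{A Johnson graph with a negative multiplicity}

The Johnson graph with $n=4$ and $k=2$ is the octahedron. For $\L=\A_{4,2,2,1}-4\I$ we have $(m_0,m_1,m_2)=(1,2,-1)$ and
\[
\M_0=\begin{bmatrix}0&2&0\\0&-4&2\\0&0&-6\end{bmatrix},\qquad
\M_1=\begin{bmatrix}-4&1\\0&-6\end{bmatrix},\qquad
\M_2=\begin{bmatrix}-6\end{bmatrix}.
\]
Thus $S(\L)\oplus\Z/6\Z\cong\Z\oplus(\Z/2\Z)^2\oplus(\Z/24\Z)^2$, and so
\[ S(\L)\cong\Z\oplus\Z/2\Z\oplus\Z/8\Z\oplus\Z/24\Z. \]
The torsion subgroup has order $384$, the number of spanning trees of the octahedron.

\end{document}
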